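# The Ising torus plateau by deleting one edge at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the torus plateau theorem of Liu, Panis and Slade for the Ising model in dimensions $d>4$, at full strength and from the same infinite-volume input. Their random-current analysis is replaced by two inductions on the number of edges, which use only the Griffiths and Lebowitz inequalities. A separate final section extends the plateau up to the critical point.

## 1. The theorem and what is new

Let $\mathbb T=(\mathbb Z/r\mathbb Z)^d$ with $r\ge3$, and let $\pi:\mathbb Z^d\to\mathbb T$ be the projection. We identify $x\in\mathbb T$ with its representative in $[-r/2,r/2)^d$ and write $|x|=\|x\|_\infty$. Constants implied by $\lesssim$ and $\asymp$ depend only on $d$. For the nearest-neighbour Ising model at inverse temperature $\beta>0$, put
$$
\tau(x)=\langle\sigma_0\sigma_x\rangle_{\mathbb Z^d},\qquad G(x)=\langle\sigma_0\sigma_x\rangle_{\mathbb T},\qquad \chi=\sum_{x\in\mathbb Z^d}\tau(x).
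$$

For $d>4$, $\beta<\beta_c$ and $m=(\beta_c-\beta)^{1/2}$, Aizenman [1] and Duminil-Copin and Panis [4] proved, respectively, that
$$
\chi\asymp m^{-2}, \tag{1}
$$
$$
\tau(x)\le \frac{C_0\,e^{-c_0m|x|}}{(1\vee|x|)^{d-2}}\quad\text{for all }x,\qquad
\tau(x)\ge \frac{c_0}{(1\vee|x|)^{d-2}}\quad\text{for }|x|\le \frac{c_0}{m}, \tag{2}
$$
where $c_0,C_0>0$ depend only on $d$. These estimates concern $\mathbb Z^d$ alone. They are the input for the following theorem, both in its original proof and in ours.

**Theorem 1** (Liu–Panis–Slade [9, Theorem 1.1]). *Let $d>4$ and $c_3=\frac49c_0^2$. There are $c_1,c_2,c_4,c_5>0$, depending only on $d$, such that for all $r\ge3$ and $x\in\mathbb T$,*
$$
G(x)\le\tau(x)+c_1\frac{\chi}{r^d}\qquad\text{if }0<\beta<\beta_c,
$$
$$
G(x)\ge\tau(x)+c_2\frac{\chi}{r^d}\qquad\text{if }\beta_c-c_3r^{-2}\le\beta\le\beta_c-c_4r^{-d/2}\text{ and }|x|\ge c_5.
$$

As in the plateau theorems for weakly self-avoiding walk [13] and percolation [6], one compares $G$ with the periodised function
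$$
T(x)=\sum_{n\in\mathbb Z^d}\tau(x+rn).
$$
The bounds of Theorem 1 for $T$ follow by summing (2). The difficulty is to show that $G$ is close to $T$.

**Previous work.** Write $\star$ for convolution on $\mathbb T$. Building on a strategy of Papathanakos [12], Liu, Panis and Slade proved
$$
0\le T-G\le 2\,T\star\big[T^2(T-\tau)\big]\star T .
$$
Their proof couples random currents on $\mathbb T$ and $\mathbb Z^d$ through an exploration in the style of Benjamini and Schramm [3], and proves a switching lemma between the two graphs. To bound $T-G$ it then introduces a third current, conditions on a backbone, and switches several more times. The resulting diagram is estimated by convolution lemmas.

The general theory of Liu, Park and Slade [10] relies on [9] for the Ising comparison. Watanabe [14, Theorem D] recently proved the analogue of $G\le T$, and a magnetisation inequality, for all finite graph covers. To my knowledge, [9] contains the only previous proof of the lower bound in Theorem 1.

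**What is new.** We prove the following comparison by elementary means.

**Theorem 2.** *Let $d\ge1$, $r\ge3$ and $\chi<\infty$, and put*
$$
\delta=\max_{z\in\mathbb Z^d,\ \|z\|_1\le1}\ \sum_{n\ne0}\tau(z+rn).
$$
*Then, at every point of $\mathbb T$,*
$$
G\ \le\ T\ \le\ G+6d\,\delta\,(G\star T).
$$

The second inequality and its proof are the main novelty. When an edge at the source is deleted, $G$ satisfies an exact recursion. We show that $T$ satisfies the same recursion up to an error $3\delta T$. The key point is that the *first* inequality, applied to subgraphs of the torus, controls the normalising factor in this recursion.

The first inequality is known. We prove it from scratch by condensing the exploration and switching of [9] into one algebraic identity. No graphical representation or convolution lemma is needed. The proof of Theorem 1 is complete at the end of Section 5.

## 2. Standard facts

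Graphs are simple and countable, with edge weights $t_e\in(0,1)$. On a finite graph $H$, the Ising measure $\langle\cdot\rangle_H$ is proportional to $\prod_{uv}(1+t_{uv}\sigma_u\sigma_v)$. On subgraphs of $\mathbb Z^d$ and $\mathbb T$, all weights equal $t=\tanh\beta$. Write $\sigma_A=\prod_{u\in A}\sigma_u$.

*Griffiths' inequalities* [5] state that $\langle\sigma_A\rangle\ge0$ and $\langle\sigma_A\sigma_B\rangle\ge\langle\sigma_A\rangle\langle\sigma_B\rangle$. Hence $\langle\sigma_A\rangle_H$ increases with the edge set and the weights. For infinite $H$, it is defined as the increasing limit over finite subgraphs.

*Lebowitz's inequality* [7] states that, for any four vertices, not necessarily distinct,
$$
\langle\sigma_u\sigma_w\sigma_y\sigma_z\rangle-\langle\sigma_u\sigma_w\rangle\langle\sigma_y\sigma_z\rangle
\le\langle\sigma_u\sigma_y\rangle\langle\sigma_z\sigma_w\rangle+\langle\sigma_u\sigma_z\rangle\langle\sigma_y\sigma_w\rangle. \tag{3}
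$$

Finally, if $yz$ is an edge of weight $t$ and $F$ depends on finitely many spins, then by definition
$$
\langle F\rangle_H=\frac{\langle F\,(1+t\sigma_y\sigma_z)\rangle_{H-yz}}{1+t\langle\sigma_y\sigma_z\rangle_{H-yz}}. \tag{4}
$$
All these facts pass to infinite graphs by taking limits.

## 3. The first inequality of Theorem 2

**Lemma 3.** *Let $\pi$ map the vertices of a graph $H$ to those of a finite graph $\Gamma$. Suppose that edges lift: for every vertex $u$ of $H$ and every edge $\{\pi u,b\}$ of $\Gamma$, there is an edge $uv$ of $H$ of the same weight with $\pi v=b$. Then, for all vertices $o$ of $H$ and $x$ of $\Gamma$,*
$$
\langle\sigma_{\pi o}\sigma_x\rangle_\Gamma\le\sum_{w\in\pi^{-1}x}\langle\sigma_o\sigma_w\rangle_H .
$$

Taking $H=\mathbb Z^d$ and $\Gamma=\mathbb T$ gives $G\le T$.

*Proof.* Under $\mathbb E$, let $\sigma$ and $s$ be independent Ising configurations on $H$ and $\Gamma$. Let $U$ be a set of vertices of $H$ on which $\pi$ is injective, and put
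$$
I_U=\mathbf 1\{\sigma_u=s_{\pi u}\text{ for all }u\in U\}=\prod_{u\in U}\frac{1+\sigma_us_{\pi u}}2 .
$$
We claim that, for every such $U$ and every polynomial $P$ in $\sigma$ with nonnegative coefficients,
$$
\mathbb E[I_UP\,s_x]\le\sum_{w\in\pi^{-1}x}\mathbb E[I_UP\,\sigma_w]. \tag{5}
$$
The lemma is the case $U=\{o\}$, $P=2\sigma_o$, since then $I_UP=\sigma_o+s_{\pi o}$ and single spins have mean zero.

We prove (5), for all $H,U,P$, by induction on the number of edges of $\Gamma$. Every term on its right side is nonnegative, by Griffiths' first inequality.

Suppose that no edge of $\Gamma$ joins $\pi U$ to its complement. This includes the base case. If $x\in\pi U$, the left side of (5) equals one of the terms on the right. If $x\notin\pi U$, the left side vanishes, by flipping $s$ outside $\pi U$.

Otherwise, take an edge $e=\{\pi u,b\}$ with $u\in U$ and $b\notin\pi U$. Let $t$ be its weight and $f=uv$ a lift. When $\sigma_u=s_{\pi u}$, checking the two cases $\sigma_v=\pm s_b$ gives
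$$
(1+t\sigma_u\sigma_v)(1+ts_{\pi u}s_b)=(1-t^2)+2t(t+\sigma_u\sigma_v)\,\mathbf 1\{\sigma_v=s_b\}.
$$
Let $\mathbb E'$ refer to the pair $(H-f,\Gamma-e)$, for which edges still lift, and let $P'=2t(t+\sigma_u\sigma_v)P$. By (4), there is a constant $Z>0$ such that, for $F=s_x$ and for each $F=\sigma_w$,
$$
Z\,\mathbb E[I_UPF]=(1-t^2)\,\mathbb E'[I_UPF]+\mathbb E'[I_{U\cup\{v\}}P'F].
$$
Here $P'$ has nonnegative coefficients and $\pi$ is injective on $U\cup\{v\}$. The induction hypothesis therefore applies to both terms on the right, and (5) follows. $\square$

## 4. The second inequality of Theorem 2

Fix $x\in\mathbb T$. In this section, subgraphs keep the full vertex set. For $\Gamma\subset\mathbb T$ and $H\subset\mathbb Z^d$, put
$$
G_\Gamma(a,y)=\langle\sigma_a\sigma_y\rangle_\Gamma,\qquad S_H(u)=\sum_{w\in\pi^{-1}x}\langle\sigma_u\sigma_w\rangle_H,
$$
$$
\mu_\Gamma(y)=\mathbf 1\{y=x\}+3\delta\,\deg_\Gamma(y)\,T(x-y).
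$$
By monotonicity, $S_H(u)\le T(x-\pi u)<\infty$. We claim that, for every $\Gamma\subset\mathbb T$ and $u\in\mathbb Z^d$, with $H=\pi^{-1}\Gamma$ and $a=\pi u$,
$$
S_H(u)\le\sum_{y\in\mathbb T}G_\Gamma(a,y)\,\mu_\Gamma(y). \tag{6}
$$
For $\Gamma=\mathbb T$ and $u=0$, this is the desired inequality $T(x)\le G(x)+6d\,\delta\,(G\star T)(x)$.

We prove (6) by induction on the number of edges of $\Gamma$. If $a$ is isolated in $\Gamma$, both sides equal $\mathbf 1\{a=x\}$. Otherwise, choose an edge $ab$ of $\Gamma$ and let $uv$ be its lift at $u$. Its other lifts are $\{u+rn,v+rn\}$ with $n\ne0$. Put
$$
\Gamma'=\Gamma-ab,\qquad H'=\pi^{-1}\Gamma',\qquad K=H'+uv,\qquad N=1+t\,G_{\Gamma'}(a,b).
$$
By (4), we have the exact recursion
$$
G_\Gamma(a,y)=\frac{G_{\Gamma'}(a,y)+t\,G_{\Gamma'}(b,y)}{N}. \tag{7}
$$

**Step 1: the other lifts contribute little.** By (4), (3) and monotonicity, adding an edge $yz$ to any subgraph of $\mathbb Z^d$ increases $\langle\sigma_u\sigma_w\rangle$ by at most
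$$
t\,\big[\tau(y-u)\,\tau(w-z)+\tau(z-u)\,\tau(w-y)\big].
$$
Add the other lifts to $K$ one at a time. The correlations increase to those of $H$. Summing the increments over $n\ne0$ and $w\in\pi^{-1}x$ gives
$$
S_H(u)-S_K(u)\le t\sum_{n\ne0}\big[\tau(rn)\,T(x-b)+\tau(v-u+rn)\,T(x-a)\big].
$$
Griffiths' inequalities give $\tau(w-u)\ge\tau(v-u)\tau(w-v)\ge t\,\tau(w-v)$, so $t\,T(x-b)\le T(x-a)$. Hence
$$
S_H(u)\le S_K(u)+2\delta\,T(x-a). \tag{8}
$$

**Step 2: compare the normalising factors.** By (4),
$$
\big(1+t\langle\sigma_u\sigma_v\rangle_{H'}\big)\,S_K(u)=S_{H'}(u)+t\,S_{H'}(v).
$$
Lemma 3 for the pair $(H',\Gamma')$ gives
$$
G_{\Gamma'}(a,b)\le\sum_{n\in\mathbb Z^d}\langle\sigma_u\sigma_{v+rn}\rangle_{H'}\le\langle\sigma_u\sigma_v\rangle_{H'}+\delta .
$$
Therefore $N S_K(u)\le S_{H'}(u)+tS_{H'}(v)+t\delta S_K(u)$. Divide by $N\ge1$, use $tS_K(u)\le T(x-a)$, and insert the result in (8):
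$$
S_H(u)\le\frac{S_{H'}(u)+t\,S_{H'}(v)}{N}+3\delta\,T(x-a). \tag{9}
$$

**Step 3: induct.** Apply (6) for $\Gamma'$ at $u$ and at $v$. Then (9) and (7) give
$$
S_H(u)\le\sum_yG_\Gamma(a,y)\,\mu_{\Gamma'}(y)+3\delta\,T(x-a).
$$
Now $\mu_\Gamma\ge\mu_{\Gamma'}$ everywhere, $\mu_\Gamma(a)=\mu_{\Gamma'}(a)+3\delta T(x-a)$, and $G_\Gamma(a,a)=1$. This proves (6), and with it Theorem 2. $\square$

## 5. Proof of Theorem 1

We first sum (2), as in [9]. There are $\asymp k^{d-1}$ points $n\in\mathbb Z^d$ with $|n|=k\ge1$. For each of them, and each $x\in\mathbb T$,
$$
\tfrac12rk\le|x+rn|\le\tfrac32rk .
$$
Since $\sum_{k\ge1}ke^{-\alpha k}=(2\sinh\frac\alpha2)^{-2}\le\alpha^{-2}$ for $\alpha>0$, the bounds (1) and (2) give
$$
T(x)-\tau(x)\lesssim r^{2-d}\sum_{k\ge1}ke^{-c_0mrk/2}\lesssim m^{-2}r^{-d}\lesssim\chi r^{-d}. \tag{10}
$$
As $G\le T$, this proves the upper bound. It also shows that $\delta\lesssim\chi r^{-d}$.

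Now assume $m^2\le c_3r^{-2}$, which means that $L:=2c_0/(3mr)\ge1$. For $1\le|n|\le L$ we have $|x+rn|\le c_0/m$, so
$$
T(x)-\tau(x)\gtrsim r^{2-d}\sum_{1\le k\le L}k\gtrsim r^{2-d}L^2\gtrsim\chi r^{-d}.
$$
We may therefore fix $c_2>0$ such that
$$
T(x)\ge\tau(x)+2c_2\,\chi r^{-d}. \tag{11}
$$

It remains to bound $T-G$. Let $\bar\tau$ be the restriction of $\tau$ to $[-r/2,r/2)^d$, viewed as a function on $\mathbb T$. By (10) and $\sum_{\mathbb T}\bar\tau\le\sum_{\mathbb T}T=\chi$,
$$
T\star T-\bar\tau\star\bar\tau=(T-\bar\tau)\star(T+\bar\tau)\lesssim\chi^2r^{-d}.
$$
In each term $\bar\tau(y)\bar\tau(x-y)$ of $(\bar\tau\star\bar\tau)(x)$, one of the torus points $y$ and $x-y$ has norm at least $|x|/2$. For $x\neq0$, the Cauchy–Schwarz inequality, (2) and $d>4$ thus give
$$
(\bar\tau\star\bar\tau)(x)\le2\Big(\sum_{y\in\mathbb Z^d}\tau(y)^2\Big)^{1/2}\Big(\sum_{|y|\ge|x|/2}\tau(y)^2\Big)^{1/2}\lesssim|x|^{-(d-4)/2}.
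$$
If $|x|\ge c_5$ and $m^2\ge c_4r^{-d/2}$, then Theorem 2 and (1) yield
$$
T(x)-G(x)\le6d\,\delta\,(T\star T)(x)\lesssim\big(c_5^{-(d-4)/2}+c_4^{-2}\big)\,\chi r^{-d},
$$
with an implied constant independent of $c_4$ and $c_5$. Taking $c_4$ and $c_5$ large makes $T(x)-G(x)\le c_2\chi r^{-d}$. Together with (11), this proves the lower bound. $\square$

## 6. Complement: up to the critical point

This section is not needed for Theorem 1. Put $\beta_*=\beta_c-c_4r^{-d/2}$ and, on the torus,
$$
\chi_r=\sum_{x\in\mathbb T}G(x),\qquad X=\sum_{x\in\mathbb T}\sigma_x,\qquad g=3-\frac{\langle X^4\rangle}{\langle X^2\rangle^2}\le 2 .
$$

**Theorem 4.** *Let $d>4$ and let $r$ be large. Uniformly in $\beta\in[\beta_*,\beta_c]$ and $x\in\mathbb T$,*
$$
G(x)\asymp(1\vee|x|)^{2-d}+r^{-d/2},\qquad\chi_r\asymp r^{d/2},\qquad g\asymp1 .
$$

At $\beta=\beta_*$, these are Corollaries 1.2 and 1.3 and Theorem 1.4 of [9]. The upper bounds on $G$ and $\chi_r$ and the lower bound on $g$ at $\beta_c$ are not proved there, and appear to be new. We use two further published results.

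* Aizenman and Fernández [2] proved that, for $d>4$, the magnetisation on $\mathbb Z^d$ in a field $h>0$ satisfies $M(\beta_c,h)\le Ah^{1/3}$ for some $A=A(d)$.
* The Lee–Yang theorem [8], in the form used by Newman [11], gives $\langle e^{hX}\rangle=\prod_j(1+a_jh^2)$ for a summable sequence $a_j>0$.

*Proof.* For $|x|\ge c_5$, the lower bound on $G$ follows from Theorem 1 at $\beta_*$, (1), (2) and monotonicity in $\beta$. For $|x|<c_5$, keeping only a shortest path from $0$ to $x$ gives $G(x)\ge(\tanh(\beta_c/2))^{dc_5}$. Summing over $x$ gives $\chi_r\gtrsim r^{d/2}$.

Add to each of $\mathbb Z^d$ and $\mathbb T$ a ghost vertex, joined to every vertex by an edge of weight $\tanh h$, and let $\pi$ map ghost to ghost. Edges still lift, and the fibre over the ghost is a single vertex. Lemma 3, with $x$ the ghost, gives
$$
r^{-d}\,\frac{d}{dh}\log\langle e^{hX}\rangle\le M(\beta,h)\le Ah^{1/3}.
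$$
Let $\kappa=\langle X^2\rangle=r^d\chi_r$. Comparing Taylor coefficients in the Lee–Yang product gives $2\sum_ja_j=\kappa$ and $12\sum_ja_j^2=g\kappa^2$. Hence
$$
\frac{d}{dh}\log\langle e^{hX}\rangle=\sum_j\frac{2a_jh}{1+a_jh^2}\ge\kappa h\Big(1-\frac{g\kappa h^2}{6}\Big).
$$
Taking $h=\lambda\kappa^{-1/2}$ in the last two displays, we get, for every $\lambda>0$,
$$
1-\frac{g\lambda^2}{6}\le A\Big(\frac{r^{d/2}}{\lambda\chi_r}\Big)^{2/3}.
$$
With $\lambda=1$ and $g\le2$, this gives $\chi_r\lesssim r^{d/2}$. Since also $\chi_r\gtrsim r^{d/2}$, a large constant $\lambda$ makes the right side at most $\frac12$, and then $g\ge3\lambda^{-2}$.

Finally, let $J$ be the indicator of the neighbours of $0$. By Griffiths' inequalities and (3), $0\le\partial_\beta G\le G\star J\star G$. Young's inequality gives
$$
\|\partial_\beta G\|_2\le2d\,\chi_r\|G\|_2,\qquad\|\partial_\beta G\|_\infty\le2d\,\|G\|_2^2 .
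$$
At $\beta_*$, Theorem 1 gives the claimed upper bound on $G$, and hence $\|G\|_2\lesssim1$. Since $\chi_r\cdot(\beta_c-\beta_*)\lesssim1$, the first inequality and Grönwall's lemma give $\|G\|_2\lesssim1$ throughout $[\beta_*,\beta_c]$. By the second, $G(x)$ increases by $O(r^{-d/2})$ over this interval. $\square$
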